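\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\qd}{\triangleright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tube}{Tube}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conv}[theo]{Convention}
\newtheorem{ex}[theo]{Example}
\newtheorem{rmq}[theo]{Remark}

\title{Reduced quandles and link-homotopy of ribbon surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
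\maketitle

\begin{abstract}
We show that the reduced fundamental quandle is a complete invariant of ribbon torus-links in $S^4$ up to link-homotopy. It also classifies ribbon surface-links of any genus once a trivial handle has been added to each component, and every finitely generated reduced quandle occurs. In each genus at least two, the extra handle can be necessary. For welded links up to self-virtualisation, we describe all the fibres of this invariant, and we find that a conjecture of Darn\'e fails in that setting, even for classical links. Finally, we show that finitely generated nilpotent quandles are residually finite and determined by their finite quotients. This strengthens their Hopf property, and implies that colourings by finite reduced quandles classify ribbon torus-links up to link-homotopy.
\end{abstract}

\section*{Introduction}

Link-homotopy allows each component of a link to cross itself, but not the others. Milnor \cite{Mil} introduced it together with the reduced group and the reduced peripheral system. The corresponding quotient of the fundamental quandle is the \emph{reduced fundamental quandle} of Hughes \cite{Hug}, which Mar\v ci\v c \cite{Mar} has recently shown to be a link-homotopy invariant of surfaces in $4$-space as well.

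One of the main results of Darn\'e's study of nilpotent quandles \cite[\S 8.6]{Dar1} identifies the information that this quandle carries. It is equivalent to the \emph{weak} reduced peripheral system, which records the subgroup generated by each longitude, but not the longitude itself. Darn\'e conjectured there that it is a complete invariant of welded links, up to welded link-homotopy and reversed mirror images of non-split components in the $4$-sphere. In the present paper we find what the reduced quandle classifies, and we settle this conjecture.

\paragraph{Two notions of link-homotopy.}
A welded link $L$ describes a link $\Tube(L)$ of ribbon tori in $S^4$, and every ribbon torus-link arises in this way \cite{Sat}. So there are two relations to consider. The first is \emph{self-virtualisation} of diagrams, which is the usual meaning of welded link-homotopy. The second, which we simply call \emph{link-homotopy}, is homotopy of the surfaces in $S^4$ keeping distinct components disjoint. The closest earlier results are the following.
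\begin{itemize}
\item Audoux and Meilhan \cite{AM} classified welded links up to self-virtualisation by the \emph{strong} reduced peripheral system, which includes preferred longitudes. They noted that this system is too fine to be a link-homotopy invariant of the tori. With Yasuhara, they extended the classification to welded graphs \cite{AMY2}.
\item Audoux, Bellingeri, Meilhan and Wagner \cite{ABMW} gave a structure theorem in the style of \cite{HL} for ribbon torus-links, with homotopies defined inside the class of ribbon objects.
\item For link-homotopy in $S^4$, links of spheres are trivial \cite{BT}. Milnor-type invariants classify spun links with at most three components and detect trivial spun links \cite{AMY1}. They also classify knotted punctured spheres \cite{AMY2}.
\end{itemize}
To our knowledge, no complete invariant of ribbon torus-links up to link-homotopy was known for an arbitrary number of components.

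\paragraph{Main results.}
Our first theorem says that the conjecture is true for link-homotopy in the $4$-sphere, where mirror images turn out to be unnecessary. It also covers every genus.

\begin{main}\label{A}\leavevmode
\begin{enumerate}
\item Two ribbon torus-links are link-homotopic if and only if their reduced fundamental quandles are isomorphic.
\item Two ribbon surface-links with the same genera and isomorphic reduced fundamental quandles become link-homotopic after one trivial handle is added to each component.
\item The reduced fundamental quandle induces a bijection from ribbon surface-links, up to link-homotopy and addition of trivial handles, to isomorphism classes of finitely generated reduced quandles.
\end{enumerate}
\end{main}

One would like to remove the handle from the second statement. This is impossible in every genus not covered by the first statement and \cite{BT}.

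\begin{main}\label{B}
For every $g\geq 2$, there are infinitely many ribbon surface-links, each made of $g+2$ spheres and one surface of genus $g$, which have isomorphic reduced fundamental quandles and are pairwise not link-homotopic.
\end{main}

For self-virtualisation the conjecture is false, and the defect can be described exactly.

\begin{main}\label{C}
Let $Q$ be the reduced fundamental quandle of a welded link, and let $d_i$ be the order of its $i$-th reduced longitude, with $d_i=0$ for infinite order. The self-virtualisation classes of welded links with reduced quandle $Q$ form a torsor under the cokernel of a natural morphism
\[\chi:\Aut(Q)\longrightarrow \prod_i(\Z/d_i)^\times .\]
This morphism is trivial if each $d_i$ is zero or square-free.
\end{main}

With three components, the number of classes is unbounded even modulo reversed mirror images (Example~\ref{exotic}). With four, there is a counterexample made of classical links (Example~\ref{classical}).

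Our last theorem improves another main result of \cite{Dar1}, the Hopf property.

\begin{main}\label{D}
Finitely generated nilpotent quandles are residually finite. Two of them with the same finite quotients are isomorphic.
\end{main}

The second assertion is false for nilpotent groups \cite{Bau}. Together with Theorem~\ref{A}, it shows that colourings by finite reduced quandles classify ribbon torus-links up to link-homotopy (Corollary~\ref{colourings}).

We do not give a complete invariant in the unstable range of Theorem~\ref{B}. Nor do we decide whether such examples exist with three or four components; there are none with two.

\paragraph{Outline of the paper.}
After some reminders (\S\ref{s1}), we put ribbon surface-links in a standard form and realise all finitely generated reduced quandles (\S\ref{s2}). Theorem~\ref{A} is proved in \S\ref{s3}. The new geometric ingredient is a link-homotopy replacing a longitude of finite order by any other generator of the same cyclic group. Theorems~\ref{B}, \ref{C} and~\ref{D} are proved in \S\ref{s4}, \S\ref{s5} and \S\ref{s6} respectively. The appendix contains the determinant computation needed for Theorem~\ref{B}.

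\section{Notations and reminders}\label{s1}

\subsection{Groups and quandles}

\begin{nota}
We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^g x=gxg^{-1}$. The lower central series is denoted by $\Gamma_*$, and $d(H)$ is the minimal number of generators of a group $H$. We let $\F$ be the free group on $x_1,\dots,x_n$. The \emph{reduced free group} $R\F$ is its quotient by the relations $[x_i,{}^g x_i]=1$; it is nilpotent \cite{Mil,HL}.
\end{nota}

We often use that a subset generates a nilpotent group as soon as it generates the abelianisation.

Our conventions on quandles are those of \cite{Dar1}. A quandle $Q$ has an enveloping group $G(Q)$, which acts on $Q$ through the group $\Inn(Q)$ generated by the maps $q\qd(-)$. The quandle is \emph{nilpotent} if $\Inn(Q)$ is nilpotent, and \emph{reduced} if its orbits are trivial subquandles. Its largest reduced quotient is denoted by $R(Q)$.

\begin{conv}
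Components of links and orbits of quandles are numbered from $1$ to $n$. Unless stated otherwise, isomorphisms preserve the numbering. A \emph{marking} of $Q$ is a choice of an element $q_i$ in the $i$-th orbit, for each $i$. The image of $q_i$ in $G(Q)$ is then denoted by $x_i$.
\end{conv}

\begin{fact}[{\cite[\S\S 4.1, 5.1, 6.1, 8.2--8.5]{Dar1}}]\label{facts}\leavevmode
\begin{enumerate}
\item A finitely generated reduced quandle is nilpotent. A nilpotent quandle is generated by any marking.
\item Suppose that a marking generates $Q$. Let $x_i\in\F$ act by $q_i\qd(-)$, and let $P_i\leq\F$ be the stabiliser of $q_i$. Then
\[Q\cong\bigsqcup_i\F/P_i,\qquad gP_i\qd hP_j=gx_ig^{-1}hP_j,\]
and $G(Q)=\langle x_1,\dots,x_n\mid [P_i,x_i]=1\rangle$.
\item For any marked quandle $Q$, the group $G(R(Q))$ is the quotient of $G(Q)$ by the relations $[x_i,{}^gx_i]=1$. The stabiliser of the image of $q_i$ is generated by the image of $\Stab(q_i)$ and the conjugates of $x_i$.
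\end{enumerate}
\end{fact}

\begin{defi}
Let $Q$ be a marked, finitely generated, reduced quandle. Put $G=G(Q)$ and let $N_i$ be the normal closure of $x_i$ in $G$. Set
\[G_i=G/N_i,\qquad H_i=\Stab(q_i)/N_i\leq G_i .\]
We call the $H_i$ the \emph{longitude groups} of $Q$.
\end{defi}

The group $G$ is a quotient of $R\F$, so the $H_i$ are finitely generated and nilpotent. A change of marking only conjugates them. By Fact~\ref{facts}, the marked quandle determines, and is determined by, the quotient $G$ of $\F$ together with the subgroups $H_i\leq G_i$.

\subsection{Surface-links}

A \emph{surface-link} $F=F_1\sqcup\dots\sqcup F_n$ is a smooth closed oriented surface in $S^4$, with connected components $F_i$. Following \cite{AMY1}, two surface-links are \emph{link-homotopic} if they have orientation-preserving parametrisations which are homotopic through maps keeping distinct components disjoint. A surface-link is \emph{ribbon} if it is obtained from a trivial link of spheres by oriented surgery along disjoint $1$-handles. Adding a \emph{trivial handle} means taking a local connected sum with an unknotted torus. This preserves the fundamental quandle, and the property of being ribbon.

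A choice of \emph{whiskers}, that is, of paths from the base point to the $F_i$, marks the fundamental quandle of $F$. The enveloping group of this quandle is $\pi_1(S^4\setminus F)$, the $x_i$ are meridians, and the stabilisers are the peripheral subgroups \cite{FR}. We denote its reduced quotient by $RQ(F)$.

By Fact~\ref{facts}(3), the group $G$ attached to $RQ(F)$ is Milnor's reduced group of $F$, and $G_i$ is the reduced group of the sublink $F\setminus F_i$. The longitude group $H_i$ is the image of the morphism
\[\rho_i:\pi_1(F_i)\longrightarrow G_i\]
induced by the inclusion of $F_i$ into the complement of the other components.

The following invariance statement is known (see \cite{AMY1} and \cite[Th.~A]{Mar}). We recall the argument.

\begin{prop}\label{invariance}
Let $F$ and $F'$ be link-homotopic. There are an isomorphism $\alpha:G\to G'$, elements $g_i\in G'$ and based orientation-preserving diffeomorphisms $\phi_i:F_i\to F_i'$ such that
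\[\alpha(x_i)={}^{g_i}x_i',\qquad \alpha\circ\rho_i={}^{g_i}(\rho_i'\circ\phi_{i*}).\]
In particular, $RQ(F)\cong RQ(F')$.
\end{prop}

\begin{proof}
Disjointness of components is an open condition, so the homotopy can be taken generic. It is then a sequence of ambient isotopies, cusp homotopies, finger moves and their inverses \cite[\S1.6]{FQ}, and each local move involves only one component. A cusp does not change the fundamental group of the complement. A finger move adds one relation $[x_i,{}^gx_i]=1$, where $g$ is given by the guiding arc \cite{Cas}. So no step changes the reduced group.

The whiskers, and generating loops on each component, can be made to avoid the support of each local move. So no step changes the $x_i$ or the $\rho_i$ either. The $g_i$ compare the transported whiskers with those chosen for $F'$.
\end{proof}

\section{Ribbon surface-links and their quandles}\label{s2}

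We describe ribbon surface-links by families of words, and we show that the marked reduced quandle only depends on the subgroups that these words generate.

\subsection{A standard form}

Let $S_1\sqcup\dots\sqcup S_n$ be the trivial link of spheres, with its standard whiskers. The fundamental group of its complement is $\F$.

\begin{defi}
A \emph{system} of type $(g_1,\dots,g_n)$ is a family $w=(w_1,\dots,w_n)$ of tuples $w_i=(w_{i1},\dots,w_{ig_i})$ of elements of $\F$. The ribbon surface-link $T(w)$ is obtained by attaching $g_i$ thin handles to each $S_i$, with feet near the end of the whisker and cores running along the $w_{ik}$. Its marked reduced quandle is denoted by $Q(w)$.
\end{defi}

Handles are determined by the homotopy classes of their cores \cite{Boy}. By van Kampen's theorem, each handle adds the relation $[x_i,w_{ik}]=1$. So the group attached to $Q(w)$ is
\[G(w)=R\F/\langle\!\langle\,[x_i,w_{ik}]\,\rangle\!\rangle .\]
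The fundamental group of the $i$-th component has standard generators $a_k$, going around the handles, and $b_k$, going along them. They satisfy
\[\rho_i(a_k)=1,\qquad \rho_i(b_k)=w_{ik}.\]
Thus $H_i$ is generated by the image of $w_i$ in $G_i$. Notice that $G_i$ does not depend on $w_i$.

The next lemma is a geometric version, with control on the marking, of the sorting procedure for diagrams of \cite{AM}.

\begin{lem}\label{standard}
Let $F$ be a ribbon surface-link, and choose any marking of $RQ(F)$. Then $F$ is link-homotopic to some $T(w)$ such that $Q(w)\cong RQ(F)$ as marked quandles.
\end{lem}

\begin{proof}
Write $F$ as the result of surgery on spheres bounding disjoint $3$-balls. Suppose that some component uses more than one sphere. Then one of its handles $h$ joins two distinct spheres, bounding balls $B$ and $B'$.

Each intersection of $h$ with the interior of $B\cup B'$ can be removed by pushing $h$, along a path in the ball, across the boundary sphere. This is a link-homotopy, because $h$ only crosses its own component. Afterwards, $B\cup h\cup B'$ is an embedded ball disjoint from the other spheres. So surgery along $h$ gives a trivial link with one sphere fewer, to which the other handles are attached. By induction, $F$ is link-homotopic to some $T(w)$.

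By Proposition~\ref{invariance}, the given marking corresponds to some marking of $Q(w)$. We make it standard one element at a time. Suppose that its $i$-th element is $g\cdot q_i$. As $g$ only matters modulo $N_i$, we can take it to be a word in the $x_j$ with $j\neq i$. Shrink $S_i$, and push it around the loop $g^{-1}$ in the complement of the other spheres and whiskers. This ambient isotopy returns the trivial link to itself, fixes the other whiskers, and carries $g\cdot q_i$ to the standard element. It carries $T(w)$ to a link obtained by attaching handles to the same spheres, that is, to some $T(w')$.
\end{proof}

\subsection{Realisation}

\begin{prop}\label{realisation}
Let $Q$ be a marked, finitely generated, reduced quandle. Let $w$ be a system such that, for each $i$, the image of $w_i$ in $G_i$ generates $H_i$. Then $Q(w)\cong Q$ as marked quandles.
\end{prop}

\begin{proof}
Let $K$ be the kernel of $\F\to G$. The stabiliser $P_i\leq\F$ of $q_i$ is generated by $K$, the conjugates of $x_i$ and the $w_{ik}$. By Fact~\ref{facts}(2), $K$ is normally generated by the $[P_i,x_i]$. In particular $G$ is a quotient of $G(w)$, and the kernel is the image $\overline K$ of $K$.

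Modulo $[\overline K,G(w)]$, the element $x_i$ commutes with all the above generators of $P_i$. Hence $\overline K=[\overline K,G(w)]$. Since $G(w)$ is nilpotent, $\overline K=1$. So $G(w)=G$, and the longitude groups agree by assumption.
\end{proof}

\begin{cor}\label{genera}
A finitely generated reduced quandle is the reduced quandle of a ribbon surface-link with genera $g_1,\dots,g_n$ if and only if $g_i\geq d(H_i)$ for all $i$.
\end{cor}

\begin{proof}
Lemma~\ref{standard} gives necessity, and Proposition~\ref{realisation} gives sufficiency.
\end{proof}

\section{Classification up to link-homotopy}\label{s3}

The goal of this section is the following result, from which Theorem~\ref{A} will follow.

\begin{theo}\label{classification}
Let $F$ and $F'$ be ribbon surface-links with the same genera $g_1,\dots,g_n$. Suppose that, for each $i$, the longitude group $H_i$ of $F$ is abelian or satisfies $d(H_i)<g_i$. Then $F$ and $F'$ are link-homotopic if and only if $RQ(F)\cong RQ(F')$.
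\end{theo}

By Lemma~\ref{standard}, we need to pass from one generating tuple of $H_i$ to another by link-homotopies. We first construct the moves, then we show that they suffice.

\subsection{Maps from a torus}

Write $S^1=\mathbb R/\Z$ and $T^2=S^1\times S^1$. For a based loop $\gamma$ in a space $X$, let $f_\gamma:T^2\to X$ be the map $(s,t)\mapsto\gamma(t)$. The loop $t\mapsto\gamma(at)$ is denoted by $\gamma^a$.

\begin{lem}\label{torus}
Suppose that $\gamma^d$ is null-homotopic for some $d\geq1$, and let $a$ be prime to $d$. Then there is $\phi\in SL_2(\Z)$ such that $f_\gamma\circ\phi$ and $f_{\gamma^a}$ are homotopic as based maps.
\end{lem}

\begin{proof}
Choose $\phi$ with second row $(d^2,a)$, so that $f_\gamma\circ\phi(s,t)=\gamma(d^2s+at)$.

The loop $\gamma$ extends over the complex $M=S^1\cup_d D^2$. So we may assume that $X=M$ and that $\gamma$ is the inclusion of $S^1$. The group $\pi_1(M)$ is cyclic of order $d$, generated by the class $c$ of $\gamma$. As a module, $\pi_2(M)$ is the augmentation ideal $I$ of $\Z[\pi_1M]$.

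Let $LM$ be the free loop space, based at $\gamma^a$. The evaluation fibration $LM\to M$ gives an exact sequence
\[I\xrightarrow{\ 1-c^a\ }I\longrightarrow\pi_1(LM)\longrightarrow\pi_1(M).\]
Since $c^a$ generates $\pi_1(M)$, the cokernel of the first map is $I/I^2\cong\Z/d$. Thus the order of $\pi_1(LM)$ divides $d^2$.

Consider the loop $\ell:s\mapsto(t\mapsto\gamma(s+at))$ in $LM$. Then $\ell^{d^2}$ is null-homotopic. A null-homotopy is a homotopy from $\gamma(d^2s+at)$ to $\gamma(at)$, relative to the circle $s=0$.
\end{proof}

\begin{rmq}
The row $(d,a)$ would already give the right map on fundamental groups. We use $d^2$ to kill the remaining obstruction, which comes from $\pi_2$.
\end{rmq}

\subsection{Moves on systems}

The \emph{Nielsen moves} on a tuple $(u_k)$ of group elements are: permuting the entries, inverting one of them, and replacing $u_k$ by $u_ku_l$ for some $l\neq k$.

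\begin{prop}\label{moves}
Let $w$ and $w'$ be systems of the same type which differ only in their $i$-th tuple. Then $T(w)$ and $T(w')$ are link-homotopic in each of the following cases.
\begin{enumerate}
\item[(a)] The tuples $w_i$ and $w_i'$ have the same image in $G_i^{g_i}$.
\item[(b)] They differ by a Nielsen move.
\item[(c)] An entry $u$ of $w_i$, whose image in $G_i$ has finite order $d$, is replaced by $u^a$ with $a$ prime to $d$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the two links have the same union $E$ of components other than the $i$-th. The group $G_i$ is the quotient of $\pi_1(S^4\setminus E)$ by the relations $[x_j,{}^gx_j]=1$. Finitely many of these imply the equalities $w_{ik}=w_{ik}'$ in case (a), or the equality $u^d=1$ in case (c).

We impose these finitely many relations by finger moves on the components of $E$. The guiding arcs can be chosen disjoint from $S_i$ and from both sets of handles attached to it. We obtain an immersed surface $E^*$ and a link-homotopy from $E$ to $E^*$ which avoids both versions of the $i$-th component. The required equalities now hold in the fundamental group of $X=S^4\setminus E^*$. It is enough to show that the two versions of the $i$-th component are homotopic in $X$, for suitable parametrisations, since the finger moves can then be undone.

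Put $g=g_i$, and let $\Sigma$ be the boundary of a handlebody $V\simeq\bigvee_gS^1$. A tuple $v\in\pi_1(X)^g$ determines a based homotopy class of maps $f_v:\Sigma\hookrightarrow V\to X$. Shrinking the handles onto their cores shows that the $i$-th component of $T(w)$ is homotopic in $X$ to the composite
\[\Sigma\longrightarrow S^2\vee\Sigma\xrightarrow{\ S_i\vee f_{w_i}\ }X,\]
where the first map pinches off a disc at the base point. The same holds for $w'$. So it suffices to find an orientation-preserving diffeomorphism $\phi$ of $\Sigma$, fixing this disc, such that $f_{w_i}\circ\phi\simeq f_{w_i'}$ as based maps.

In case (a), we take the identity. In case (b), we take the restriction of the diffeomorphism of $V$ which exchanges, flips or slides handles according to the Nielsen move. In case (c), notice that $f_{w_i}$ factors up to homotopy through the collapse $\Sigma\to\bigvee_gT^2$, and that it is $f_u$ on the torus corresponding to $u$. Take the diffeomorphism of this torus given by Lemma~\ref{torus}, isotope it to be the identity near the base point, and extend it to $\Sigma$ by the identity.
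\end{proof}

\subsection{Generating tuples of nilpotent groups}

The next lemma is known; its first part is due to Evans \cite{Eva}. We include the short proof.

\begin{lem}\label{tuples}
Let $u$ and $v$ be generating $g$-tuples of a nilpotent group $H$.
\begin{enumerate}
\item If $d(H)<g$, they are related by Nielsen moves.
\item If $H$ is abelian, they are related by Nielsen moves and by moves raising an entry of finite order to a power prime to that order.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H^{ab}=\bigoplus_{k=1}^r(\Z/d_k)e_k$, with $d_k\geq0$ and $1\neq d_r\mid\dots\mid d_1$. Then $r=d(H)$, and we may assume that $r\geq1$. We claim that Nielsen moves bring any generating $g$-tuple of $H^{ab}$ to the form
\[(e_1,\dots,e_{r-1},ae_r,0,\dots,0),\]
where $a$ is a unit modulo $d_r$, and $a=1$ if $g>r$.

Indeed, Euclid's algorithm turns the $e_1$-coordinates into $(a,0,\dots,0)$ for a unit $a$ modulo $d_1$. If $g=1$, we are done. Otherwise we continue with $(a,0)\to(a,1)\to(0,1)\to(1,0)$. The entries after the first now lie in $A=\langle e_2,\dots,e_r\rangle$. A multiple of the first entry which lies in $A$ is zero, because $d_1$ annihilates $H^{ab}$. So the other entries generate $A$, and we can use them to make the first entry equal to $e_1$. The claim follows by induction, and it implies (2).

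For (1), fix lifts $y_k\in H$ of the $e_k$. By the claim, we may assume that $u_k\equiv y_k$ modulo $\Gamma_2H$ for $k\leq r$. Any $r$ elements with this property generate $H$, so the other entries can be changed at will. For $k=1,\dots,r$ in turn, make the entry $r+1$ equal to $y_k$ and exchange it with the entry $k$. Finally, make the last $g-r$ entries trivial. We reach $(y_1,\dots,y_r,1,\dots,1)$, and the same applies to $v$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{classification}]
One implication is Proposition~\ref{invariance}. Conversely, suppose that $RQ(F)\cong RQ(F')$, and mark these quandles compatibly. By Lemma~\ref{standard}, we may assume that $F=T(w)$ and $F'=T(w')$, where $Q(w)$ and $Q(w')$ are the same marked quandle $Q$. So $w_i$ and $w_i'$ generate the same subgroup $H_i$ of the same group $G_i$.

By Proposition~\ref{realisation}, every intermediate system $(w_1',\dots,w_i',w_{i+1},\dots,w_n)$ also has marked quandle $Q$. We may therefore assume that $w$ and $w'$ differ only in their $i$-th tuple. Lemma~\ref{tuples} gives a sequence of moves of types (b) and (c) relating the images of $w_i$ and $w_i'$ in $G_i^{g_i}$. Perform these moves on the words, and finish with a move of type (a). The group $G_i$ does not change in the process, so Proposition~\ref{moves} applies at each step.
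\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Corollary~\ref{genera}, a ribbon surface-link satisfies $d(H_i)\leq g_i$. For tori, the $H_i$ are thus cyclic, and Theorem~\ref{classification} gives (1). Adding a trivial handle increases $g_i$ without changing $H_i$, which gives (2). The map in (3) is well defined by Proposition~\ref{invariance}, and surjective by Corollary~\ref{genera}. It is injective by (2), since trivial handles can first be used to equalise the genera.
\end{proof}

A welded link and its tube have the same fundamental quandle, and the tube of a classical link is its spun link \cite{Sat}. Hence:

\begin{cor}\label{tube}
Two welded links have link-homotopic tubes if and only if their reduced fundamental quandles are isomorphic. In particular, this quandle classifies spun links up to link-homotopy, for any number of components.
\end{cor}

\begin{rmq}
For $n=2$ the groups $G_i$ are cyclic, so Theorem~\ref{classification} applies in all genera.
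\end{rmq}

\begin{rmq}
The ribbon hypothesis cannot be dropped. Triple linking numbers are link-homotopy invariants, and they can be non-zero \cite{CKSS}. They are unchanged by trivial handles, and they vanish on ribbon links, which have diagrams without triple points. Yet, by Corollary~\ref{genera}, every surface-link has the reduced quandle of a ribbon one.
\end{rmq}

\section{The extra handle is needed}\label{s4}

We now prove Theorem~\ref{B}. The examples come from different generating tuples of one longitude group, which we distinguish by a determinant of Fox derivatives. Such determinants are classical obstructions to Nielsen equivalence \cite{LM}; compare also the non-tame automorphisms of \cite[App.~B]{Dar1}. Here we need an obstruction which survives all diffeomorphisms of the surface, and not only those extending to the handlebody. It is provided by Lemma~\ref{determinant}.

\subsection{The examples}

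Fix $g\geq2$ and put $n=g+3$. Denote the meridians of the first $g+2$ spheres by $x_1,x_2,x_3,y_2,\dots,y_g$, and set
\[u=x_1x_2x_3,\qquad c=[u,[u,[u,y_2]]].\]
For $m\in\Z$, let $F^{(m)}$ be the standard link with no handles on these spheres, and with
\[w_n=(u,\ y_2c^m,\ y_3,\dots,y_g).\]
The group $G_n$ is the reduced free group on $x_1,x_2,x_3,y_2,\dots,y_g$. The element $c$ lies in the commutator subgroup of the nilpotent group $H=\langle u,y_2,\dots,y_g\rangle\leq G_n$. So $w_n$ generates $H$ for every $m$. By Proposition~\ref{realisation}, all the $F^{(m)}$ have the same reduced quandle.

\subsection{An affine representation}

Consider the commutative ring
\[\Lambda=\Z[X_1,X_2,X_3]/(X_1^2,X_2^2,X_3^2),\]
with the involution $\overline{X_j}=-X_j$. Put $t_j=1+X_j$ and $t=t_1t_2t_3$. The group $\Theta$ generated by the $t_j$ consists of the products $\prod_j(1+l_jX_j)$ with $l_j\in\Z$, and the involution acts on it by inversion. Put also
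\[r_m=1+m(t-1)^3=1+6mX_1X_2X_3 .\]
Then $r_mr_{m'}=r_{m+m'}$ and $\overline{r_m}=r_{-m}$. Looking at linear terms, we see that
\begin{equation}\label{notmonomial}
r_m\in\pm\Theta\quad\Longrightarrow\quad m=0.
\end{equation}

Let $W$ be the free $\Lambda$-module on $e_2,\dots,e_g$. Define $\psi:G_n\to W\rtimes\Theta$ by
\[\psi(x_j)=(0,t_j),\qquad\psi(y_k)=(e_k,1).\]
This respects the relations of $G_n$. Indeed, the conjugates of $(e_k,1)$ lie in the abelian group $W$. Those of $(0,t_j)$ have the form $(X_jv,t_j)$, and they commute with each other because $t_jX_j=X_j$. Notice the formula
\begin{equation}\label{commutator}
[(v',t),(v,1)]=((t-1)v,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Pi$ be the free group on $a_1,b_1,\dots,a_g,b_g$, seen as the fundamental group of the last component with a disc removed. Let $\rho^{(m)}:\Pi\to G_n$ be induced by $\rho_n$. It kills the $a_k$ and sends the $b_k$ to the entries of $w_n$.

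Suppose that $F^{(m')}$ and $F^{(m)}$ are link-homotopic. By Proposition~\ref{invariance}, we have
\[\rho^{(m)}\circ\phi=\alpha\circ\rho^{(m')}.\]
Here $\phi$ is an automorphism of $\Pi$ fixing $\prod_k[a_k,b_k]$, and $\alpha$ is an automorphism of $G_n$ sending each generator to a conjugate of itself. We have absorbed the conjugation by $g_n$ into $\alpha$.

Let $\theta:\Pi\to\Theta$ send $b_1$ to $t$ and the other generators to $1$. Let $\partial_z$ be the corresponding Fox derivatives (see the appendix). Checking on generators with \eqref{commutator}, we find
\[\psi\rho^{(m)}(x)=\Bigl(r_m\,\partial_{b_2}(x)\,e_2+\sum_{l\geq3}\partial_{b_l}(x)\,e_l,\ \theta(x)\Bigr).\]
On the other hand, $\psi\alpha(u)$ has the form $(*,t)$, and $\psi\alpha(y_k)=(\kappa_ke_k,1)$ for some $\kappa_k\in\Theta$. By \eqref{commutator} again, $\psi\alpha\rho^{(m')}$ is given by
\[a_k\mapsto1,\qquad b_1\mapsto(*,t),\qquad b_2\mapsto(\kappa_2r_{m'}e_2,1),\qquad b_k\mapsto(\kappa_ke_k,1)\quad(k\geq3).\]

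We compare these two formulas. First, $\theta\phi=\theta$. Since $t$ has infinite order, $\partial_{b_1}(x)$ only depends on $\theta(x)$: it is the Laurent polynomial $(T^j-1)/(T-1)$ evaluated at $t$, where $\theta(x)=t^j$. So $\partial_{b_1}\phi=\partial_{b_1}$.

It follows that $\partial_{b_l}\phi(a_k)=0$ for all $k$ and $l$, and that the matrix $(\partial_{b_l}\phi(b_k))_{k,l}$ is triangular, with diagonal
\[1,\quad\kappa_2r_{m'-m},\quad\kappa_3,\quad\dots,\quad\kappa_g.\]
Its determinant is $\delta=\kappa r_{m'-m}$ for some $\kappa\in\Theta$. By Lemma~\ref{determinant}, the element $\delta/\overline\delta=\kappa^2r_{2(m'-m)}$ belongs to $\pm\Theta$. Hence $m=m'$ by \eqref{notmonomial}.
\end{proof}

\begin{rmq}
Trivial handles on the $g+2$ spheres do not affect the argument. So the reduced quandle classifies all ribbon surface-links with components of genus $g$ if and only if $g\leq1$.
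\end{rmq}

\section{Welded links}\label{s5}

We now turn to self-virtualisation. The reduced quandle of a welded link has cyclic longitude groups, and the link singles out a generator $\lambda_i$ of each $H_i$, its \emph{reduced longitude}. The strong reduced peripheral system is $(G,(x_i,\lambda_i)_i)$. Two such systems are \emph{equivalent} if there are an isomorphism $\alpha:G\to G'$ and elements $g_i\in G'$ with $\alpha(x_i)={}^{g_i}x_i'$ in $G'$ and $\alpha(\lambda_i)={}^{g_i}\lambda_i'$ in $G_i'$.

We use two results of Audoux and Meilhan \cite{AM}.
\begin{itemize}
\item Two welded links are related by self-virtualisations if and only if their strong reduced peripheral systems are equivalent.
\item For every system $w$ of type $(1,\dots,1)$, there is a welded link $L(w)$ with reduced group $G(w)$ and reduced longitudes $w_i$. Its reduced quandle is thus $Q(w)$.
\end{itemize}

\subsection{The fibres of the reduced quandle}

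Let $Q$ be a marked reduced quandle whose longitude groups $H_i\cong\Z/d_i$ are cyclic. Let $f\in\Aut(Q)$, and write $f(q_i)=g_i\cdot q_i$. Then $f$ induces an automorphism $f_*$ of each $G_i$, and
\[\chi_i(f):h\longmapsto g_i^{-1}f_*(h)g_i\]
is an automorphism of $H_i$. It does not depend on the choice of $g_i$, because $H_i$ is abelian. This defines the morphism $\chi=(\chi_i)_i$ of Theorem~\ref{C}.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathcal G$ be the set of families $(\lambda_i)$ where $\lambda_i$ generates $H_i$. It is a torsor under $\prod_i(\Z/d_i)^\times$. A welded link with reduced quandle $Q$ has a strong system equivalent to $(G,(x_i,\lambda_i))$ for some $(\lambda_i)\in\mathcal G$. Conversely, every element of $\mathcal G$ occurs: lift the $\lambda_i$ to words $w_i$, and apply Proposition~\ref{realisation} to $L(w)$.

An equivalence $(\alpha,(g_i))$ from $(\lambda_i)$ to $(\lambda_i')$ defines an automorphism
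\[f:h\cdot q_i\longmapsto\alpha(h)g_i\cdot q_i\]
of $Q$, with $\chi_i(f)(\lambda_i)=\lambda_i'$. Conversely, such an automorphism $f$ gives an equivalence $(f_*,(g_i))$. So, by \cite{AM}, the set of classes is $\mathcal G/\operatorname{Im}\chi$, which proves the first assertion.

The automorphism $\beta=g_i^{-1}f_*(-)g_i$ of $G_i$ is trivial on the abelianisation, hence on each $\Gamma_k/\Gamma_{k+1}$. If $\beta(\lambda_i)=\lambda_i^a$, it follows by induction that $\lambda_i^{(a-1)^k}\in\Gamma_{k+1}G_i$. Since $G_i$ is nilpotent, $a-1$ is nilpotent in $\Z/d_i$. So it vanishes when $d_i$ is zero or square-free.
\end{proof}

\subsection{Counterexamples}

Taking the reversed mirror image of a split sublink preserves the group and the meridians, and inverts the longitudes of that sublink. So the conjecture of \cite{Dar1}, read with self-virtualisation, predicts that the quandle determines the reduced longitudes at least up to sign.

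\begin{ex}\label{exotic}
Let $p$ be an odd prime. For $a$ prime to $p$, consider
\[L_a=L\bigl(x_2^p,\ 1,\ [x_1,x_2]^a\bigr).\]
The group $G_3$ is the quotient of the Heisenberg group on $x_1,x_2$ by $[x_1,x_2]^p$. So the third longitudes of all the $L_a$ generate the same group $\Z/p$, and the $L_a$ have the same reduced quandle by Proposition~\ref{realisation}.

Here $(d_1,d_2,d_3)=(0,1,p)$, so $\chi$ is trivial and there are exactly $2(p-1)$ classes with this quandle. Even if each longitude may be inverted independently, $(p-1)/2$ classes remain. The conjecture thus fails for every $p\geq5$. By Corollary~\ref{tube}, the tubes of the $L_a$ are nevertheless all link-homotopic.
\end{ex}

\begin{ex}\label{classical}
Let $A_{jk}$ be the standard generators of the pure braid group on four strands, and let $L_\pm$ be the closure of
\[A_{12}^2\,A_{34}^{\pm2}\,[A_{12},[A_{23},A_{34}]].\]
Its reduced longitudes are $x_2^2c_1$, $x_1^2c_2$, $x_4^{\pm2}c_3$ and $x_3^{\pm2}c_4$. The $c_i$ come from the commutator, and are, up to inversion,
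\[[x_2,[x_3,x_4]],\quad[x_1,[x_3,x_4]],\quad[x_4,[x_1,x_2]],\quad[x_3,[x_1,x_2]].\]
In the groups $G_3$ and $G_4$ of $L_+$ we have $[x_1,x_2]^2=1$, so $c_3$ and $c_4$ are central with trivial square. The last two longitudes of $L_-$ are therefore the inverses of those of $L_+$. By Proposition~\ref{realisation}, the two links have the same reduced quandle.

The product $\mathrm{lk}_{12}\,\mathrm{lk}_{34}$ equals $4$ for $L_+$ and $-4$ for $L_-$. To change it by a reversed mirror image, one would need a link with this quandle which splits between $\{1,2\}$ and $\{3,4\}$. Then $H_1$ would be generated by a conjugate of $x_2^2$. But there is a morphism $G_1\to GL_4(\Z/2)$ sending $x_3$, $x_4$, $x_2$ to the elementary matrices $I+E_{12}$, $I+E_{23}$, $I+E_{34}$. It kills $x_2^2$, and sends $x_2^2c_1$ to $I+E_{14}$. So no such link exists, and the conjecture fails for the classical links $L_\pm$.
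\end{ex}

\section{Finite quotients of nilpotent quandles}\label{s6}

This section is devoted to Theorem~\ref{D}. Finitely generated residually finite quandles are Hopfian \cite{BSS}, so the theorem contains the Hopf property of \cite[\S4.3]{Dar1}. For finitely generated quandles, having the same finite quotients is equivalent to having the same number of morphisms to each finite quandle \cite[Th.~2.23]{Dar2}. So these numbers classify finitely generated nilpotent quandles.

\subsection{Some group theory}

Let $E$ be a polycyclic group, and denote by a bar the closure in its profinite completion $\widehat E$. We use three theorems.
\begin{itemize}
\item Two subgroups of $E$ which are conjugate in every finite quotient are conjugate \cite{GS}.
\item For $P\leq E$, the normaliser of $\overline P$ in $\widehat E$ is the closure of the normaliser $N_E(P)$ \cite[Prop.~3.3]{RSZ}.
\item The product of two subgroups of $E$ is closed in the profinite topology \cite{LW}. In particular, so is every subgroup.
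\end{itemize}

\begin{lem}\label{orbits}
Let $A$, $P$ and $P'$ be subgroups of $E$. If $P$ and $P'$ are conjugate by an element of $A$ in every finite quotient of $E$, then they are conjugate by an element of $A$.
\end{lem}

\begin{proof}
By the first theorem, $P'={}^eP$ for some $e\in E$. By compactness, $\overline{P'}={}^a\overline P$ for some $a\in\overline A$. By the second theorem, $a^{-1}e\in\overline{N_E(P)}$. So $e$ lies in the closure of $A\,N_E(P)$, hence in $A\,N_E(P)$ by the third.
\end{proof}

\subsection{Some quandle theory}

The point of the following proof is that changes of marking form a nilpotent group. For nilpotent groups, the analogous changes of generators involve $GL_n(\Z)$.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $Q$ and $Q'$ be finitely generated nilpotent quandles. For a group $N$, let $N^{(m)}$ be the subgroup generated by the $m$-th powers. Let $Q_m$ be the quotient of $Q$ by the action of $\Inn(Q)^{(m)}$. It has the same set of orbits as $Q$, and it is the largest quotient whose inner automorphism group has exponent dividing $m$.

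Mark $Q$, and let $N$ be a free nilpotent group on $x_1,\dots,x_n$ of large enough class. It acts on $Q$, with $x_i$ acting by $q_i\qd(-)$. If $P_i\leq N$ is the stabiliser of $q_i$, Fact~\ref{facts} gives
\[Q\cong\bigsqcup_iN/P_i,\qquad Q_m\cong\bigsqcup_iN/P_iN^{(m)}.\]
The $Q_m$ are finite. Since $P_i$ is closed in $N$, we have $\bigcap_mP_iN^{(m)}=P_i$. So $Q$ is residually finite.

Suppose now that $Q$ and $Q'$ have the same finite quotients, with no condition on the numbering of orbits. Then each of $Q_m$ and $Q_m'$ is a quotient of the other, so they are isomorphic. Some bijection between the sets of orbits is induced by such isomorphisms for infinitely many integers $m=k!$, hence for all $m$. We number the orbits accordingly, mark $Q'$, and define $P_i'\leq N$ as above.

Let us see what happens when the marking $(q_i)$ is replaced by $(g_i\cdot q_i)$, with $g_i\in N$. The action of $N$ is precomposed with the automorphism $\alpha:x_i\mapsto{}^{g_i}x_i$. So $P_i$ is replaced by $\beta_i^{-1}(P_i)$, where $\beta_i=g_i^{-1}\alpha(-)g_i$. The families $(\beta_i)$ obtained in this way are exactly the elements of the group
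\[A=\bigl\{(\beta_i)\in\Aut(N)^n\ \big|\ \beta_i(x_i)=x_i\ \text{and}\ \beta_i\beta_j^{-1}\in\Inn(N)\ \text{for all }i,j\bigr\}.\]
Indeed, for such a family we can write $\beta_i=g_i^{-1}\beta_1(-)g_i$, and then $\beta_1(x_i)={}^{g_i}x_i$.

Each $\beta_i$ acts trivially on $N^{ab}$. The automorphisms of $N$ with this property form a finitely generated nilpotent group, so $A$ is one too. Hence $E=(N\times\dots\times N)\rtimes A$ is polycyclic.

Consider the subgroups $P=\prod_iP_i$ and $P'=\prod_iP_i'$ of $E$. An isomorphism $Q_m'\cong Q_m$ sends the marking of $Q_m'$ to some marking $(g_i\cdot q_i)$ of $Q_m$. So an element of $A$ carries $\prod_iP_iN^{(m)}$ to $\prod_iP_i'N^{(m)}$. Every finite quotient of $E$ kills $\prod_iN^{(m)}$ for some $m$. Lemma~\ref{orbits} thus gives an element of $A$ carrying $P$ to $P'$. After the corresponding change of marking, $P_i=P_i'$ for all $i$, and so $Q\cong Q'$.
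\end{proof}

The proof also shows that if $Q_m\cong Q_m'$ for all $m$ by isomorphisms preserving given numberings, then so does some isomorphism $Q\cong Q'$.

Let $X$ be a finite reduced quandle with $n$ numbered orbits. Call a link \emph{$X$-colourable} if it has a colouring by $X$ in which the $i$-th component takes its colours in the $i$-th orbit, for each $i$.

\begin{cor}\label{colourings}
Two ribbon torus-links are link-homotopic if and only if they are $X$-colourable for the same finite reduced quandles $X$. For links given by diagrams, this is decidable.
\end{cor}

\begin{proof}
Such a colouring of $F$ is a morphism $RQ(F)\to X$ preserving the numbering. It is surjective by Fact~\ref{facts}(1). So the condition says that the two reduced quandles have the same numbered finite quotients with $n$ orbits. The first assertion follows from the numbered version of Theorem~\ref{D} and from Theorem~\ref{A}.

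Diagrams give finite presentations in the variety of reduced quandles, which has a recursive set of identities. So one can search in parallel for an isomorphism and for a quandle $X$ separating the two links. One of the two searches ends.
\end{proof}

\appendix
\section{Appendix: A determinant for mapping classes}

The lemma below is a consequence of the fact that the Magnus representation of the mapping class group preserves a twisted intersection form (see Morita \cite{Mor}). We give a direct proof.

Let $\Pi$ be the free group on $a_1,b_1,\dots,a_g,b_g$, and put $\zeta=\prod_k[a_k,b_k]$. Let $\Lambda$ be a commutative ring with involution, and let $t$ be a unit of infinite order with $\overline t=t^{-1}$. Let $\theta:\Pi\to\Lambda^\times$ send $b_1$ to $t$ and the other generators to $1$. For a generator $z$, the \emph{Fox derivative} $\partial_z:\Pi\to\Lambda$ takes the value $1$ on $z$ and $0$ on the other generators, and satisfies
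\[\partial_z(xy)=\partial_z(x)+\theta(x)\partial_z(y).\]

\begin{lem}\label{determinant}
Let $\phi\in\Aut(\Pi)$ satisfy $\phi(\zeta)=\zeta$, $\theta\phi=\theta$, and $\partial_{b_l}\phi(a_k)=0$ for all $k,l$. Then $\delta=\det(\partial_{b_l}\phi(b_k))$ is a unit, and $\delta/\overline\delta=\pm t^j$ for some $j\in\Z$.
\end{lem}

\begin{proof}
Put $A_{kl}=\partial_{a_l}\phi(a_k)$ and $D_{kl}=\partial_{b_l}\phi(b_k)$. The full Jacobian matrix of $\phi$ is block triangular, with diagonal blocks $A$ and $D$. It comes from a matrix over $\Z[T^{\pm1}]$, which is invertible by the chain rule. Hence
\begin{equation}\label{det1}
\det(A)\,\delta=\pm t^j .
\end{equation}

Now let $p,q:\Pi\to\Lambda$ satisfy
\[p(xy)=p(x)\theta(y)+p(y),\qquad q(xy)=q(x)+\theta(x)q(y).\]
As $\Pi$ is free, there is a map $h:\Pi\to\Lambda$, with arbitrary values on the generators, such that
\[M(x)=\begin{pmatrix}1&p(x)&h(x)\\0&\theta(x)&q(x)\\0&0&1\end{pmatrix}\]
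is multiplicative. Two choices of $h$ differ by an additive morphism, which vanishes on $\zeta$. So $\langle p,q\rangle=h(\zeta)$ is well defined. Using $M\circ\phi$, we see that $\langle p\phi,q\phi\rangle=\langle p,q\rangle$.

Suppose that $q(a_k)=0$ for all $k$, and choose $h(a_k)=0$. Then $M(a_k)=I+p(a_k)E_{12}$, and
\[M([a_k,b_k])=I+p(a_k)\bigl(1-\theta(b_k)^{-1}\bigr)E_{12}+p(a_k)\theta(b_k)^{-1}q(b_k)E_{13}.\]
Multiplying these matrices gives
\[\langle p,q\rangle=\sum_kp(a_k)\,\theta(b_k)^{-1}q(b_k).\]
Take $p(x)=\theta(x)\overline{\partial_{a_l}(x)}$ and $q=\partial_{b_{l'}}$. By hypothesis, $q\phi$ also vanishes on the $a_k$, so the formula applies to both $\langle p,q\rangle$ and $\langle p\phi,q\phi\rangle$. Their equality for all $l,l'$ reads
\[\overline A^{\,T}\Delta D=\Delta,\qquad\Delta=\operatorname{diag}\bigl(\theta(b_k)^{-1}\bigr).\]
Thus $\overline{\det A}\;\delta=1$, that is, $\det A=\overline\delta^{\,-1}$. Substituting this in \eqref{det1} gives the result.
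\end{proof}

\end{document}
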